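\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\varphi}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\df}[1]{\textit{#1}}
\title{TTC Domains with Agent-Specific Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel and Tamura identified the preference domains, common to all agents, on which Top Trading Cycles (TTC) is the only individually rational, efficient, and strategyproof rule for reallocating objects. We give each agent their own domain, and let efficiency range from pair to Pareto efficiency by excluding improving exchanges among at most $k$ agents. To every trading cycle that can form we attach a \df{second-choice graph}. TTC is the only rule satisfying the three axioms if and only if each of these graphs has a cycle of length at most $k$. This holds for random as well as deterministic rules, on a class that contains all common domains, all domains in which every agent can rank every object first, and domains based on compatibility networks. For arbitrary agent-specific domains, we show that deciding whether TTC is the only rule is NP-hard, so that no criterion of this kind covers them all unless $\mathrm{NP}=\mathrm{coNP}$.
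\end{abstract}

\section{Introduction}

In the object reallocation problem of \citet{shapley1974}, every agent owns one indivisible object, and the objects are to be redistributed on the basis of strict preferences. We ask when the standard axioms single out one rule if different agents face different restrictions on their preferences.

The Top Trading Cycles (TTC) rule selects the core allocation \citep{roth1977} and is strategyproof \citep{roth1982}. On the unrestricted domain, no other rule is individually rational, Pareto efficient, and strategyproof \citep{ma1994}, and this remains true with pair efficiency in place of Pareto efficiency \citep{ekici2024,ekicisethuraman2024}. Both results fail for single-peaked preferences \citep{bade2019} and survive for single-dipped preferences \citep{tamura2023,hu2024}. \citet{goel2025} settled the question for every domain that is common to all agents. Each of the two results holds exactly when the domain satisfies their \df{top-two condition}: objects that can be ranked first within a subset can also occupy its first two positions, in either order.\footnote{\citet{sonmez1999} proves uniqueness in a more general model under a stronger richness assumption. \citet{donthu2025} characterize TTC among random rules, on common domains in which any two objects (for Pareto efficiency) or any three objects (for pair efficiency) can be placed at the top. Their incentive axiom is weaker than ours and their domains are more special. \citet{ekiciyenmez2026} study single-peaked and single-dipped domains with pair rationality in place of efficiency.}

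Restrictions, however, often depend on the agent. Patients are compatible with different donors, and tenants can move to different neighborhoods. For this case, \citet[Remark 1]{goel2025} give a sufficient condition for Ma's theorem, and an example in which Ma's theorem holds but Ekici's does not. Table~\ref{tab:intro} shows what is at stake. At the profile on the left, TTC gives all four agents their first choices, yet the allocation with no trade is individually rational and pair efficient. Whether a strategyproof rule can select it depends on which other reports are available, and to whom.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
$P_1$&$P_2$&$P_3$&$P_4$\\\hline
$o_2$&$o_3$&$o_4$&$o_1$\\
$o_1$&$o_2$&$o_3$&$o_4$\\
$\vdots$&$\vdots$&$\vdots$&$\vdots$
\end{tabular}
\qquad\qquad
\begin{tabular}{cc}
$P_1'$&$P_3'$\\\hline
$o_2$&$o_4$\\
$o_4$&$o_2$\\
$\vdots$&$\vdots$
\end{tabular}
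\caption{A four-agent trading cycle, and two reports that can force its execution.}
\label{tab:intro}
\end{table}

We answer this question for every $k\geq 2$ under \df{$k$-efficiency}, which excludes improving exchanges among at most $k$ agents. Given a trading cycle, draw an arc from $i$ to $j$ when $i$ can keep their first choice and rank $j$'s first choice second. We call the result the \df{second-choice graph} of the cycle. Our condition asks that these graphs contain cycles of length at most $k$.

We first prove sufficiency, in a form that applies to all agent-specific domains and to random rules (Theorem~\ref{thm:suff}). Suppose that in Table~\ref{tab:intro} agent $1$ is denied $o_2$. They are still denied it after reporting $P_1'$. If they can secure $o_4$ by ranking it first, they now receive $o_4$, so agent $3$ is denied their first choice. The same reasoning applies when agent $3$ then reports $P_3'$, and we reach a profile at which each of the two holds the other's first choice. In general, a denial travels along the arcs of the second-choice graph, and a short cycle turns it into a violation of efficiency.

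We then prove necessity (Theorem~\ref{thm:nec}) for \df{regular} domains. These include all domains in which the agents agree on which objects can be ranked first, however much they differ further down, as well as domains in which agents trade along a network. When a second-choice graph has no short cycle, we construct a rule that denies first choices to a group of agents determined by the reports. On regular domains, the two theorems give an exact characterization (Corollary~\ref{cor:main}). The theorem of \citet{goel2025} is the case of a common domain. There all values of $k$ lead to the same condition, whereas with agent-specific domains any two values between $2$ and $n$ lead to different conditions.

One would like to dispense with regularity as well. We do not obtain a characterization for all agent-specific domains, and we show that there is none of the present kind unless $\mathrm{NP}=\mathrm{coNP}$. A violation of the top-two condition, or of ours, has a short certificate that is easy to check. In contrast, deciding whether TTC is the only rule is NP-hard in general, for every $k$ (Theorem~\ref{thm:hard}).

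\section{Model}

\subsection*{Preliminaries}

The agents are $N=\{1,\dots,n\}$, the objects are $O=\{o_1,\dots,o_n\}$, and agent $i$ owns $o_i$. For $S\subseteq N$, let $O_S=\{o_i:i\in S\}$. Let $\P$ be the set of strict linear orders on $O$. Agent $i$ has a nonempty set $\D_i\subseteq\P$ of admissible preferences, and the \df{domain} is $\D=\D_1\times\dots\times\D_n$. The domain is \df{common} if all the $\D_i$ are equal. An object is \df{acceptable} under $P_i$ if it is $o_i$ or is ranked above $o_i$.

An \df{allocation} is a bijection from $N$ to $O$. A \df{rule} $\f$ maps each $P\in\D$ to an allocation, and a \df{random rule} maps it to a lottery over allocations. The \df{economy} $S$ consists of the agents $S$, the objects $O_S$, and the admissible preferences restricted to $O_S$.

\subsection*{Axioms}

An allocation is \df{individually rational} if everyone receives an acceptable object. An \df{improving cycle} is a cyclic list of at least two distinct agents, each of whom prefers the next agent's assignment to their own. For $k\geq2$, an allocation is \df{$k$-efficient} if it has no improving cycle with at most $k$ agents. Pair efficiency is the case $k=2$, and Pareto efficiency is the case $k=n$. A rule, random or not, has one of these properties if every allocation it selects with positive probability has it.

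A rule is \df{strategyproof} if no agent ever obtains a preferred object by misreporting. A random rule is strategyproof if, for every object $a$, no agent can ever raise the probability of receiving $a$ or something better by misreporting.

\subsection*{Top Trading Cycles}

Under TTC, each remaining agent points to the owner of their favorite remaining object. The agents in a cycle receive the objects they point to and leave, and this is repeated until nobody remains. The following is standard \citep{shapley1974,roth1977,roth1982}.

\begin{fact}
The outcome of TTC does not depend on the order in which cycles are removed. On every domain, TTC is individually rational, Pareto efficient, and strategyproof.
\end{fact}

We call $\D$ a \df{$k$-TTC domain} if TTC is the only rule on $\D$ that is individually rational, $k$-efficient, and strategyproof.

\subsection*{Notation}

We write $r_1(P_i,O')$ for the best object of $O'$ under $P_i$, and $r_1(\D_i,O')=\{r_1(P_i,O'):P_i\in\D_i\}$. An agent \df{can} rank objects in some way if a preference in their own set $\D_i$ does so. Paths and cycles in graphs are always directed.

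The \df{acceptability graph} $\Gamma$ has an arc $i\to j$, for $i\neq j$, if $o_j$ is acceptable under some $P_i\in\D_i$. The \df{components} of $S$ are the strongly connected components of $\Gamma$ restricted to $S$. A partition of $S$ is \df{acyclic} if its parts can be ordered so that all arcs between different parts point forward. The partition into components is acyclic, as is the partition with a single part.

\begin{fact}\label{fact:parts}
Fix an acyclic partition of $S$. In the economy $S$, an individually rational allocation gives each part its own endowments, and each of its improving cycles lies within one part. Moreover, TTC coincides with TTC run separately in each part.
\end{fact}

Indeed, an agent receives, envies, or points to acceptable objects only, and no cycle of parts is connected by arcs of $\Gamma$.

\section{Results}

\subsection{The $k$-cycle condition}

A \df{potential cycle} in $S$ is a nonempty group $C\subseteq S$, in a cyclic order, such that each $i\in C$ can rank the next agent's endowment first within $O_S$. We denote this object by $x_i$, so that $x_i=o_i$ if $C=\{i\}$. The cycle \df{forms} at a profile if each $i\in C$ does rank $x_i$ first within $O_S$.

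Only some groups of agents can be left over in the course of TTC. We call $N$ \df{residual}, and we call $S\setminus C$ residual whenever $S$ is residual and $C$ is a potential cycle in $S$. A \df{submarket} is a component of a residual set.

\begin{definition}\label{def:graph}
Let $C$ be a potential cycle in a submarket $K$, with $|C|\geq2$. Its \df{second-choice graph} $G(K,C)$ has vertex set $C$, and an arc $i\to j$ if
\begin{enumerate}
\item[(i)] $i$ can rank $x_i$ first and $x_j$ second within $O_K$, and
\item[(ii)] either $x_j=o_i$ or $x_j\in r_1(\D_i,O_K)$.
\end{enumerate}
\end{definition}

\begin{definition}
A domain satisfies the \df{$k$-cycle condition} if every vertex of every second-choice graph lies on, or has a path to, a cycle of length at most $k$.
\end{definition}

An agent who can rank $x_i$ first and $o_i$ second has an arc to their predecessor in $C$. If all members can do so, the graph contains the \df{reversal} of $C$, a cycle of length $|C|$. The profile on the left of Table~\ref{tab:intro} supplies the arcs $1\to4\to3\to2\to1$. The reports on the right add $1\to3$ and $3\to1$, provided that agents $1$ and $3$ can also rank these second choices first.

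We will prove necessity for two classes of domains.

\begin{definition}
A domain is \df{aligned} if $r_1(\D_i,O_S)\setminus\{o_j\}\subseteq r_1(\D_j,O_S)$ for all $S\subseteq N$ and $i,j\in S$. It is a \df{network domain} if, for every arc $i\to j$ of $\Gamma$, agent $i$ can rank $o_j$ first, and can do so with $o_i$ second in case $j\to i$ is not an arc. It is \df{regular} if it is aligned or a network domain.
\end{definition}

Common domains are aligned, and so are all domains in which each agent can rank each object first. Network domains include those in which agents are located on an undirected graph, accept only their neighbors' objects, and can rank any of these first. They also include all domains, with compatibility mutual or not, in which an agent who can accept an object can also report it as the only improvement on their endowment. On regular domains the condition takes a simpler form.

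\begin{lem}\label{lem:regular}
Let $\D$ be regular, and let $C$ be a potential cycle in a submarket $K$, with $|C|\geq2$.
\begin{enumerate}
\item[(a)] In Definition~\ref{def:graph}, (i) implies (ii).
\item[(b)] If the graph of every two-agent potential cycle in $K$ has both arcs, then $G(K,C)$ contains the reversal of $C$.
\end{enumerate}
Consequently, the $k$-cycle condition holds if and only if every second-choice graph has a cycle of length at most $k$.
\end{lem}

\begin{proof}
(a) Suppose (i) holds and $x_j\neq o_i$. In an aligned domain, $i$ can rank $x_j$ first within $O_K$ because $j$ can. In a network domain, $i$ can do so because (i) makes $x_j$ acceptable.

(b) Let $j$ follow $i$ in $C$. We need that $i$ can rank $o_j$ first and $o_i$ second within $O_K$. If $j$ can rank $o_i$ first within $O_K$, then $\{i,j\}$ is a potential cycle and the hypothesis applies. This is always so in an aligned domain, since the predecessor of $i$ can rank $o_i$ first. In a network domain it is so when $j\to i$ is an arc of $\Gamma$, and otherwise the required preference exists by definition.

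Finally, if every second-choice graph has a cycle of length at most $k$, then by (b) all these graphs are strongly connected, and the $k$-cycle condition follows. The converse is immediate.
\end{proof}

\subsection{The condition is sufficient}

Our first theorem makes no regularity assumption.

\begin{thm}\label{thm:suff}
Suppose $\D$ satisfies the $k$-cycle condition. Then TTC is the only random rule on $\D$ that is individually rational, $k$-efficient, and strategyproof.
\end{thm}

We argue by induction on the length of a trading cycle. If shorter cycles are always executed, a member of the cycle can secure their second choice by taking a shortcut. A member who is denied their first choice therefore receives their second, and thereby denies someone else. By changing one report at a time, we lead this denial around a short cycle of the second-choice graph.

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
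Let $\f$ satisfy the three axioms. We begin with a single cycle.

\begin{lem}\label{lem:execute}
Let $K$ be a submarket. Fix reports outside $K$ such that, whatever $K$ reports, $\f$ assigns $O_K$ to $K$ with probability one. Whenever a potential cycle $C$ in $K$ forms, each $i\in C$ receives $x_i$ with probability one.
\end{lem}

\begin{proof}
We use induction on $|C|$. For $|C|=1$, the claim is individual rationality. Let $|C|\geq2$, fix the reports of $K\setminus C$, and consider the profiles at which $C$ forms. Say that $i\in C$ \df{loses} if they receive $x_i$ with probability less than one. By strategyproofness, an agent who loses still loses after switching to another report that ranks $x_i$ first within $O_K$.

Suppose that $i\to j$ is an arc of $G(K,C)$ and that $i$ ranks $x_i$ first and $x_j$ second within $O_K$. We claim that $i$ receives $x_i$ or $x_j$ with probability one. If $x_j=o_i$, this is individual rationality. Otherwise, $i$ can rank $x_j$ first. Doing so forms a shorter cycle, which runs from $i$ to the owner of $x_j$ and then along $C$ back to $i$. By induction, this report gives $i$ the object $x_j$ with probability one, and strategyproofness yields the claim. In particular, if $i$ loses, then so does $j$.

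Now suppose that some $i_1$ loses at some profile. By the $k$-cycle condition, there are distinct agents $i_1,\dots,i_m$ and arcs
$$i_1\to i_2\to\dots\to i_m\to i_s,\qquad 2\leq m-s+1\leq k.$$
For $t=1,\dots,m$ in turn, switch $i_t$ to a report that witnesses the displayed arc out of $i_t$. After each switch, $i_t$ still loses, and so the next agent loses. At the final profile, take an allocation of positive probability at which $i_m$ does not receive $x_{i_m}$. Then $i_m$ receives $x_{i_s}$, so $i_s$ receives $x_{i_{s+1}}$, and so on around the cycle. In reverse order, $i_s,\dots,i_m$ are an improving cycle with at most $k$ agents, a contradiction.
\end{proof}

Fix $P\in\D$, and let $C_1,C_2,\dots$ be the cycles of TTC at $P$, removed one at a time. We show by induction on $t$ that $\f$ executes $C_1,\dots,C_t$ with probability one whenever their members report as in $P$, whatever the others report. Assume this for $t-1$, and let the members of $C_1,\dots,C_{t-1}$ report as in $P$. The set $S$ of the other agents is residual and always receives $O_S$. By Fact~\ref{fact:parts}, the component $K$ of $S$ that contains $C_t$ always receives $O_K$. Lemma~\ref{lem:execute}, applied for each choice of reports of $S\setminus K$, completes the induction.
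\end{proof}

The outer induction is the one used by \citet{goel2025}. The arguments differ within a cycle. Under pair efficiency, both they and \citet{ekicisethuraman2024} vary the report of a single agent, who must be able to rank consecutive objects of the cycle at the top. We vary the reports of several agents, and no agent in Table~\ref{tab:intro} needs such a preference. Theorem~\ref{thm:suff} also contains the sufficient condition in \citet[Remark 1]{goel2025}. If each $\D_i$ satisfies the top-two condition and allows $o_i$ to be ranked first, then every second-choice graph contains the reversal of its cycle, and the $n$-cycle condition holds.

\begin{example}[Common ranking with private compatibility]
Fix a linear order $\succ$ on $O$. Let $\D_i$ consist of all preferences under which the objects above $o_i$ are ranked according to $\succ$. This is in the spirit of the age-based preferences of \citet{nicolo2017}. For $n\geq3$, no $\D_i$ satisfies the top-two condition. Nevertheless, every agent can rank any other object first and their endowment second, so each second-choice graph contains the reversal of its cycle $C$. If $|C|\geq3$, choose $i\in C$ with the $\succ$-best $x_i$, and let $j$ follow $i$. Agent $i$ can rank $x_i$ first and $x_j$ second, and can also rank $x_j$ first. Hence $i\to j$ and $j\to i$ are arcs. The $2$-cycle condition holds, and Ekici's characterization extends to this domain.
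\end{example}

\subsection{The condition is necessary on regular domains}

\begin{thm}\label{thm:nec}
Suppose $\D$ is regular and fails the $k$-cycle condition. Then some deterministic rule other than TTC is individually rational, $k$-efficient, and strategyproof on $\D$.
\end{thm}

Take a potential cycle whose graph has no short cycle. We let each member hold their TTC assignment and request their second choice, while the other agents hold their endowments and make requests of their own. If the requests contain exactly one cycle, we execute it. A member of the original cycle then gives up their first choice exactly when everyone else's requests lead to them, which is an event they cannot influence.

This develops the construction of \citet{goel2025}, in which one fixed agent gives up their first choice unless the outsiders form a closed group. Since our losing group varies with the reports, there is a further difficulty. An outsider might cancel the deviation by creating a second cycle of requests, and gain from doing so. We prevent this by dividing the outsiders into blocks, and allowing only one agent in each block to request an object from outside it.

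\begin{proof}[Proof of Theorem~\ref{thm:nec}]
By Lemma~\ref{lem:regular}, some graph $G(K,C)$ has no cycle of length at most $k$.

\begin{lem}\label{lem:construct}
In the economy $K$, some rule other than TTC is individually rational, $k$-efficient, and strategyproof.
\end{lem}

\begin{proof}
All rankings in this proof are within $O_K$. Let $T=K\setminus C$. We choose an acyclic partition of $T$ into \df{blocks}, and one \df{gate} in each block, as follows.
\begin{itemize}
\item In an aligned domain, $T$ is a single block if it is nonempty. Its gate $z$ is the owner of an object that some member of $T$ can rank first within $O_T$.
\item Otherwise, the blocks are the components of $T$. Since $K$ is strongly connected, each block has an arc of $\Gamma$ to another agent of $K$ outside the block. Its gate is the tail of one such arc.
\end{itemize}

\noindent\textbf{Defining the rule.}
Each $i\in C$ \df{holds} $x_i$, and each $i\in T$ holds $o_i$. Given a set $J\subseteq C$, to be chosen shortly, agent $i$ \df{requests}
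$$
q_i=\begin{cases}
r_1(P_i,O_K\setminus\{x_i\})&\text{if } i\in C\setminus J,\\
o_i&\text{if } i\in J,\\
r_1(P_i,O_K)&\text{if $i$ is a gate},\\
r_1(P_i,O_Q)&\text{if $i$ is in block $Q$ and is not its gate}.
\end{cases}
$$
In the \df{request graph}, each agent points to the holder of their request; loops count as cycles. Let $\Diff_J$ be the set of profiles at which $C$ forms, the request graph has exactly one cycle, and this cycle meets $C$. We denote the cycle by $Z$.

There are reports of $T$ at which all requests lead to $C$. In the aligned case, $z$ ranks an object of $O_C$ first, and the others rank $o_z$ first within $O_T$. In the network case, each gate points along its chosen arc, and the others point along shortest paths to their gate within the block. When $J=C$, the requests of $C$ form its reversal, so $\Diff_C\neq\emptyset$.

Fix an inclusion-minimal $J$ with $\Diff_J\neq\emptyset$, and write $\Diff=\Diff_J$. Then
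\begin{equation}\label{eq:J}
Z\cap J=\emptyset\quad\text{at every profile in }\Diff.
\end{equation}
Indeed, if $j\in Z\cap J$, then deleting the arc out of $j$ leaves no cycle. Any other request by $j$ again creates exactly one cycle, which contains $j$. Thus $\Diff_{J\setminus\{j\}}\neq\emptyset$, contradicting minimality.

Outside $\Diff$, let $\f$ be TTC. On $\Diff$, the agents in $Z$ receive their requests, each $i\in C\setminus Z$ receives $x_i$, and for each block $Q$ we run TTC in the economy $Q\setminus Z$. This is an allocation, because the agents in $Z$ permute the objects they hold.

\noindent\textbf{Verifying the axioms.}
On $\Diff$, an agent $i\in C\cap Z$ does not receive $x_i$, so $\f$ differs from TTC. Requests are acceptable, so $\f$ is individually rational.

For efficiency, consider an improving cycle $I$ at a profile in $\Diff$. Agents in $C\setminus Z$ and gates in $Z$ receive their first choices, so they are not in $I$. Suppose $I$ contains some $i\in C\cap Z$. By \eqref{eq:J}, $i$ receives their second choice, and so envies only the recipient of $x_i$. That agent is the predecessor of $i$ in $Z$, who is either a gate or a member of $C$. Being in $I$, they must be a member of $C$. Repeating this argument shows that $Z\subseteq C$ and that $I$ is $Z$ in reverse. By Lemma~\ref{lem:regular}(a), $Z$ is a cycle of $G(K,C)$, so $|I|>k$.

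Suppose instead that $I\subseteq T$. Each member of $I$ then receives an object from their own block and envies only acceptable objects. As the partition is acyclic, $I$ lies in one block $Q$. The members of $Q\cap Z$ other than the gate receive their favorite objects in $O_Q$, so $I\subseteq Q\setminus Z$. This contradicts the efficiency of TTC. Hence $\f$ is $k$-efficient.

For strategyproofness, fix $i$ and the other agents' reports. If no report of $i$ puts the profile in $\Diff$, then $i$ faces TTC. So assume that some report does. Call $i$ \df{pivotal} if the request graph has no cycle once the arc out of $i$ is deleted. This does not depend on the report of $i$, and on $\Diff$ it is equivalent to $i\in Z$. If $i$ is not pivotal, the other agents' requests contain exactly one cycle, and it is the cycle $Z$ for every report in $\Diff$.

\begin{enumerate}
\item \emph{$i\in C$ is not pivotal.} On $\Diff$, agent $i$ receives $x_i$, as under TTC. So $i$ always receives their TTC assignment.

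\item \emph{$i\in C$ is pivotal.} By \eqref{eq:J}, $i\notin J$. We show that $i$ always receives $r_1(P_i,O_K\setminus\{x_i\})$. If $i$ ranks $x_i$ first, the profile is in $\Diff$ and this holds by definition. Otherwise TTC is used. A first-round cycle that avoids $i$ cannot meet $C$, so it lies in one block. It is then also a cycle of requests, which is impossible as $i$ is pivotal. Hence $i$ is on a first-round cycle and receives their first choice.
\end{enumerate}

Now let $i$ belong to a block $Q$. The cycle $C$ forms, so by Fact~\ref{fact:parts}, outside $\Diff$ agent $i$ receives their TTC assignment in the economy $Q$. Note also that a cycle of requests that avoids $C$ lies in one block, and its members request their favorite objects in that block. TTC therefore executes it in every subset of the block that contains it.

\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{$i\in Q$ is pivotal.} Every request of $i$ closes the only cycle. If this cycle meets $C$, the profile is in $\Diff$. If not, TTC executes it. In both cases $i$ receives $q_i$, their favorite object in a fixed set.

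\item \emph{$i\in Q$ is not pivotal.} We show that $i$ always receives their TTC assignment in the fixed economy $Q\setminus Z$. This is the definition on $\Diff$. Outside $\Diff$, the request of $i$ closes a second cycle $Z'$, disjoint from $Z$. If $Z'\subseteq Q$, then TTC gives $i$ the object $q_i$ both in $Q$ and in $Q\setminus Z$. Otherwise $Z'$ leaves $Q$, and so contains its gate. Since $Z$ meets $C$, it too would contain this gate if it met $Q$. Hence $Q\setminus Z=Q$.
\end{enumerate}
In none of the four cases can $i$ gain by misreporting.
\end{proof}

It remains to extend the rule to $N$. Let $K$ be a component of the residual set $S$. Use the rule of Lemma~\ref{lem:construct} in $K$ and TTC in the other components. By Fact~\ref{fact:parts}, this rule for the economy $S$ satisfies the axioms and differs from TTC.

If $S\neq N$, write $S=S'\setminus C'$, where $S'$ is residual and $C'$ is a potential cycle in $S'$. In the economy $S'$, if $C'$ forms, execute it and apply our rule to $S$; otherwise use TTC. Members of $C'$ always receive their TTC assignments, and members of $S$ cannot affect whether $C'$ forms, so the new rule is strategyproof. When $C'$ forms, its members receive their first choices and are in no improving cycle. The new rule is thus $k$-efficient, and it is individually rational and differs from TTC. After finitely many such steps we reach $N$.
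\end{proof}

Combining Lemma~\ref{lem:regular} with Theorems~\ref{thm:suff} and~\ref{thm:nec} gives our main result.

\begin{corollary}\label{cor:main}
Let $\D$ be regular and $k\geq2$. The following are equivalent:
\begin{enumerate}
\item[(i)] Every second-choice graph has a cycle of length at most $k$.
\item[(ii)] TTC is the only individually rational, $k$-efficient, and strategyproof rule.
\item[(iii)] TTC is the only individually rational, $k$-efficient, and strategyproof random rule.
\end{enumerate}
\end{corollary}

By Lemma~\ref{lem:regular}, the two extreme cases read as follows on a regular domain, with rankings taken within submarkets.
\begin{itemize}
\item Ma's theorem holds if and only if any two agents who can rank each other's endowments first can each do so with their own endowment second.
\item Ekici's theorem holds if and only if every potential cycle with at least two agents has members $i$ and $j$ such that $i$ can rank $x_i,x_j$ as their top two and $j$ can rank $x_j,x_i$ as their top two, in these orders.
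\end{itemize}
The values of $k$ in between are all distinct.

\begin{example}[Single-minded agents]
Let the agents in $M\subseteq N$ have all preferences that rank their endowment first or second, and let the others be unrestricted. The domain is aligned. If a potential cycle with at least two agents contains an unrestricted agent $i$, followed by $j$, then $i\to j$ and $j\to i$ are arcs. If it lies in $M$, its graph is exactly its reversal. Every cyclic list of agents is a potential cycle in $N$. Hence this is a $k$-TTC domain if and only if $|M|\leq k$. In particular, three single-minded agents overturn Ekici's theorem, however many unrestricted agents there are.
\end{example}

For common domains we recover the theorem of \citet{goel2025}, now for random rules as well.

\begin{corollary}
On a common domain, for every $k\geq2$, the statements in Corollary~\ref{cor:main} are equivalent to the top-two condition.
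\end{corollary}

\begin{proof}
Under the top-two condition, every second-choice graph is complete. For the converse we use the maximality argument of \citet{goel2025}. Let $S$ be maximal such that some distinct objects $a,b$ can each be ranked first within $O_S$, but no preference ranks $a$ first and $b$ second within $O_S$. Each $j\notin S$ can rank $o_j$ above all of $O_S$, since otherwise $S\cup\{j\}$ would have the same property. With such reports, the agents outside $S$ form cycles among themselves until none remain. So $S$ is residual.

Everyone in $S$ can accept $a$ and $b$. Their owners therefore lie in one component $K$ of $S$, and no arc of $\Gamma$ leads from $K$ to $S\setminus K$. If the owner of $b$ could rank $a$ first and $b$ second within $O_K$, the same preference would thus do so within $O_S$. Hence the two owners are a potential cycle in $K$ whose graph has no cycle.
\end{proof}

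\subsection{No such criterion covers all domains}

Suppose the sets $\D_i$ are given as lists. A violation of the top-two condition can be exhibited by a subset and two objects. A violation of the $k$-cycle condition can be exhibited by a residual set, the cycles that lead to it, and a potential cycle in one of its components. Both certificates can be checked in polynomial time. If any condition with this property characterized $k$-TTC domains in general, recognizing them would be in coNP. The next theorem rules this out unless $\mathrm{NP}=\mathrm{coNP}$.

\begin{thm}\label{thm:hard}
Fix $k\geq2$, or let $k=n$. Given $\D_1,\dots,\D_n$, it is NP-hard to decide whether $\D$ is a $k$-TTC domain.
\end{thm}

The proof exploits the difficulty that gates were introduced to prevent. We build a domain with an agent $c$ who can gain by creating a second cycle of requests, provided that two disjoint cycles can be formed at all. We use the following result of \citet{fortune1980}: given a directed graph $H$ and distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

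\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Delete the vertices from which neither $t_1$ nor $t_2$ can be reached; if this deletes $s_1$ or $s_2$, replace the instance by a fixed negative one in which it does not. Then add arcs from each of $t_1,t_2$ to all other vertices. The answer is unchanged, and $H$ is now strongly connected.

The domain has two agents $v,\bar v$ for each vertex $v$, an agent $e$ for each arc $e$, and five further agents $W=\{u_1,w_1,u_2,w_2,c\}$. Write $a_v=o_{\bar v}$. Table~\ref{tab:hard} lists the acceptable objects of each admissible preference in order; the other objects follow in any fixed order. A vertex agent \df{requests} their second object, and \df{follows} $e$ if that object is $o_e$. The domain can be constructed in polynomial time.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
Agent&Preferences\\\hline
$\bar v$&$o_v\,a_v$\\
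$v$&$a_v\,o_e\,o_v$ for each arc $e$ leaving $v$\\
$t_1$, in addition&$a_{t_1}\,b\,o_{t_1}$ for $b\in\{o_{u_1},o_{w_1}\}$\\
$t_2$, in addition&$a_{t_2}\,b\,o_{t_2}$ for $b\in\{o_{u_2},o_{w_2},o_c\}$\\
$e=(v,v')$&$a_{v'}\,o_e$\\
$u_\ell$&short: $a_{s_\ell}\,o_{u_\ell}$;\quad long: $a_{s_\ell}\,o_{w_\ell}\,o_{u_\ell}$\\
$w_\ell$&short: $o_{u_\ell}\,o_{w_\ell}$;\quad long: $o_{u_\ell}\,o_c\,o_{w_\ell}$\\
$c$&$A_1=o_{w_1}\,o_c$;\quad $A_2=o_{w_2}\,o_c$;\quad $B=o_{w_2}\,o_{w_1}\,o_c$
\end{tabular}
\caption{The domain associated with $H$, where $\ell\in\{1,2\}$.}
\label{tab:hard}
\end{table}

Under TTC, each $v$ swaps with $\bar v$, the arc agents keep their endowments, and $W$ trades internally. The next two lemmas show that, for every $k$, this is a $k$-TTC domain exactly when the disjoint paths exist.

\begin{lem}
If the disjoint paths do not exist, some rule other than TTC is individually rational, Pareto efficient, and strategyproof.
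\end{lem}

\begin{proof}
Let each vertex agent $v$ hold $a_v$. Let the arc agents and the members of $W$ hold their endowments and request their first choices. Form the request graph on these agents. Each of its cycles contains a vertex agent.

If the graph has more than one cycle, use TTC. If it has exactly one cycle $Z$, the agents in $Z$ receive their requests, each other vertex agent $v$ receives $a_v$, each $\bar v$ receives $o_v$, the other arc agents keep their endowments, and TTC is run in the economy $W\setminus Z$. This case occurs, for example, when the vertex agents follow arcs that contain just one cycle of $H$. So the rule differs from TTC. It is individually rational.

Consider efficiency when $Z$ is executed. A vertex agent $v\in Z$ envies only the recipient of $a_v$, who receives their own first choice. All other agents in $Z$, the other vertex agents, and the agents $\bar v$ receive their first choices. The other arc agents envy only recipients of objects $a_v$, who thus also receive first choices. An improving cycle would therefore lie in $W\setminus Z$, which is impossible under TTC.

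A vertex agent is denied their first choice exactly when the other requests contain no cycle, and then receives their second choice. They cannot gain by misreporting. The reports of $u_\ell$ and $w_\ell$ do not affect the request graph, so each of these agents either always receives their first choice or faces TTC in a fixed economy.

This leaves $c$. If the other requests contain no cycle, $c$ always receives their first choice. If they contain two or more, TTC is always used. Suppose they contain exactly one cycle $Z$. Then $c$ faces TTC in a fixed economy, unless $Z$ meets $W$ and some request of $c$ closes a second cycle $Z'$. In that case $Z'$ contains $t_2$, the only agent who can request $o_c$. So $Z$ enters $W$ from $t_1$, leaves it through $u_1$, and runs along a path of $H$ from $s_1$ to $t_1$. The disjoint cycle $Z'$ must leave $W$ through $u_2$ and run along a path of $H$ from $s_2$ to $t_2$. These paths are disjoint, a contradiction.
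\end{proof}

\begin{lem}
If the disjoint paths exist, TTC is the only individually rational, pair efficient, and strategyproof rule.
\end{lem}

\begin{proof}
Let $\f$ be such a rule. No vertex agent $v$ keeps $o_v$, for then $\bar v$ would keep $a_v$ and the two would want to swap. Hence $\bar v$ always receives $o_v$. Agent $v$ either receives $a_v$ or \df{loses}, in which case they receive their request. By strategyproofness, whether $v$ loses does not depend on their own report. If $v$ loses while following $e=(v,v')$, then $e$ receives $a_{v'}$, so $v'$ loses.

Call a profile of $W$ \df{live} if, for some reports of the vertex agents, some vertex agent loses. We show that no profile of $W$ is live.

\noindent\textbf{Step 1.} \emph{Fix a live profile of $W$ and a spanning tree $F$ of $H$ directed toward a root $\rho$. If all other vertex agents follow their arcs in $F$, then $\rho$ loses.}

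Start from a losing vertex and take any walk in $H$. As the walk leaves a vertex, let that agent follow the arc used. By the observations above, the current vertex always loses.\footnote{This process on rooted trees is familiar from the proof of the Markov chain tree theorem by \citet{anantharam1989}.} First walk to $\rho$. Number the vertices in nondecreasing order of their distance from $\rho$, and let $v\neq\rho$ be the last one that does not follow its arc in $F$. Walk to $v$ along a shortest path, and return to $\rho$ along $F$. The outward walk changes only reports of vertices numbered before $v$, and the return sets reports, including that of $v$, according to $F$. Repeating this proves the claim.

In particular, at a live profile of $W$ we can make $t_\ell$ receive any object they can request, while all other vertex agents follow arcs. We then say that $t_\ell$ \df{takes} the object. Note also that a profile of $W$ is live if some $u_\ell$ ever receives $a_{s_\ell}$ at it.

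\noindent\textbf{Step 2.} \emph{Being live does not depend on the reports of $u_\ell$ and $w_\ell$.}

Start from a live profile. The following three cases connect all four pairs of reports.
\begin{itemize}
\item Suppose both reports are short, and let $t_\ell$ take $o_{w_\ell}$. Then $w_\ell$ receives $o_{u_\ell}$. By strategyproofness, they still do after switching to the long report. Then $u_\ell$ receives $a_{s_\ell}$, so the new profile is live.
\item Suppose the report of $u_\ell$ is short, and let $t_\ell$ take $o_{u_\ell}$. Then $u_\ell$ receives $a_{s_\ell}$, and still does after switching to the long report.
\item Suppose the report of $u_\ell$ is long, and let $t_\ell$ take $o_{u_\ell}$. Agent $w_\ell$ does not receive $o_{u_\ell}$, so with the short report they keep their endowment. By pair efficiency, $u_\ell$ then receives $a_{s_\ell}$, and still does after switching to the short report. So the profile with both reports short is live.
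\end{itemize}

\noindent\textbf{Step 3.} \emph{Being live does not depend on the report of $c$.}

By Step 2, we may start with the other four reports short. If $A_\ell$ is live, let $t_2$ take $o_c$, so that $c$ receives $o_{w_\ell}$. After switching to $B$, agent $c$ receives $o_{w_m}$ for some $m\in\{1,2\}$. Then $w_m$ receives $o_{u_m}$ and $u_m$ receives $a_{s_m}$, so $B$ is live.

If $B$ is live, let $t_\ell$ take $o_{w_\ell}$, and then switch $w_\ell$ to the long report. Agent $w_\ell$ still receives $o_{u_\ell}$. No other agent accepts $o_c$, so $c$ keeps it. By strategyproofness, $c$ also keeps it after switching to $A_\ell$. Now pair efficiency prevents $w_\ell$ from keeping $o_{w_\ell}$. So $w_\ell$ receives $o_{u_\ell}$, agent $u_\ell$ receives $a_{s_\ell}$, and $A_\ell$ is live.

\noindent\textbf{Step 4.} \emph{No profile of $W$ is live.}

Otherwise, by Steps 2 and 3, all are. Extend the disjoint paths to disjoint trees $F_1,F_2$ that cover the vertices of $H$, where $F_\ell$ contains $s_\ell$ and is directed toward $t_\ell$. Let the vertex agents other than $t_1,t_2$ follow these trees. Give $w_1$ the long report, and $u_1,u_2,w_2$ the short reports. Define three profiles of the agents other than $c$:
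\begin{center}
\begin{tabular}{c|ll}
&\multicolumn{1}{c}{$t_1$}&\multicolumn{1}{c}{$t_2$}\\\hline
$P^0$&requests $o_{w_1}$&requests $o_c$\\
$P^1$&requests $o_{w_1}$&follows $(t_2,t_1)$\\
$P^2$&follows $(t_1,t_2)$&requests $o_c$
\end{tabular}
\end{center}
By Step 1, $t_\ell$ loses at $P^\ell$, whatever $W$ reports. At all three profiles, if $u_\ell$ receives $a_{s_\ell}$, then the loss passes along $F_\ell$ and $t_\ell$ loses. At $P^{3-\ell}$ the converse holds as well. Indeed, if a vertex $v$ loses, then $a_v$ goes either to $u_m$ with $s_m=v$, or to the agent of an arc into $v$ that is followed by another loser. At $P^{3-\ell}$, the only followed arcs that end in $F_\ell$ are those of $F_\ell$, so tracing back from $t_\ell$ must end with $u_\ell$.

We establish three claims about the profile $(P^0,B)$.

\emph{Agent $c$ does not receive $o_{w_1}$.} At $(P^2,A_1)$, agent $t_2$ receives $o_c$. So $c$ receives $o_{w_1}$, $w_1$ receives $o_{u_1}$, and $u_1$ receives $a_{s_1}$. Hence $t_1$ loses there, and therefore also at $(P^0,A_1)$, where they receive $o_{w_1}$. Since $A_1$ ranks $o_{w_1}$ first, strategyproofness for $c$ gives the claim.

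\emph{Agent $c$ does not receive $o_{w_2}$.} At $(P^1,A_2)$, agent $w_1$ would receive $o_{u_1}$ with the short report, and so receives it with the long one. Then no other agent can receive $o_c$, so $c$ keeps it. In turn, $w_2$ and $u_2$ keep their endowments. Hence $t_2$ does not lose at $(P^1,A_2)$, nor therefore at $(P^0,A_2)$. If $c$ received $o_{w_2}$ at $(P^0,A_2)$, then $u_2$ would receive $a_{s_2}$ and $t_2$ would lose. So $c$ does not, and strategyproofness gives the claim.

\emph{Agent $w_1$ does not receive $o_{u_1}$.} At $(P^2,A_2)$, agent $t_2$ receives $o_c$, so $c$ receives $o_{w_2}$. By strategyproofness, $c$ also receives $o_{w_2}$ at $(P^2,B)$. There no other agent can receive $o_{w_1}$, so $w_1$ keeps it, and in turn $u_1$ keeps $o_{u_1}$. Hence $t_1$ does not lose at $(P^2,B)$, nor therefore at $(P^0,B)$. Thus at $(P^0,B)$ agent $u_1$ does not receive $a_{s_1}$ and keeps $o_{u_1}$, which gives the claim.

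By the three claims, $c$ and $w_1$ both keep their endowments at $(P^0,B)$. Each prefers the other's, contradicting pair efficiency. This completes Step 4.

It follows that each $v$ always swaps with $\bar v$ and that the arc agents keep their endowments. For fixed reports of the vertex agents, $\f$ then induces an individually rational, pair efficient, and strategyproof rule in the economy $W$. The acceptability graph of this economy is the two-way path $u_1,w_1,c,w_2,u_2$, so potential cycles have at most two agents. Whenever one of these agents can rank a neighbor's endowment first within a submarket, they can do so with their own endowment second. The $2$-cycle condition holds, and the induced rule is TTC by Theorem~\ref{thm:suff}.
\end{proof}

The two lemmas complete the reduction.
\end{proof}

\section{Conclusion}

On regular agent-specific domains, the uniqueness of TTC is governed by the lengths of the shortest cycles in the second-choice graphs. This extends the top-two characterization of \citet{goel2025}, applies to random rules, and determines exactly how much efficiency each such domain requires. On arbitrary domains the $k$-cycle condition remains sufficient, but no condition whose violations are efficiently verifiable is both necessary and sufficient unless $\mathrm{NP}=\mathrm{coNP}$. The exact complexity of the general problem remains open. So does a characterization for one-way compatibility networks in which agents cannot always rank their endowments second.

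\begin{thebibliography}{99}

\bibitem[Anantharam and Tsoucas(1989)]{anantharam1989}
Anantharam, V., and P. Tsoucas (1989): ``A proof of the Markov chain tree theorem,'' \emph{Statistics \& Probability Letters}, 8, 189--192.

\bibitem[Bade(2019)]{bade2019}
Bade, S. (2019): ``Matching with single-peaked preferences,'' \emph{Journal of Economic Theory}, 180, 81--99.

\bibitem[Donthu et~al.(2025)]{donthu2025}
Donthu, S. P., S. Roy, S. Sadhukhan, and G. Sreedurga (2025): ``A characterization of strategy-proof probabilistic assignment rules,'' arXiv:2511.04142.

\bibitem[Ekici(2024)]{ekici2024}
Ekici, \"O. (2024): ``Pair-efficient reallocation of indivisible objects,'' \emph{Theoretical Economics}, 19, 551--564.

\bibitem[Ekici and Sethuraman(2024)]{ekicisethuraman2024}
Ekici, \"O., and J. Sethuraman (2024): ``Characterizing the TTC rule via pair-efficiency: A short proof,'' \emph{Economics Letters}, 234.

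\bibitem[Ekici and Yenmez(2026)]{ekiciyenmez2026}
Ekici, \"O., and M. B. Yenmez (2026): ``Pair rationality and top trading cycles on single-peaked and single-dipped domains,'' arXiv:2609.39163.

\bibitem[Fortune et~al.(1980)]{fortune1980}
Fortune, S., J. Hopcroft, and J. Wyllie (1980): ``The directed subgraph homeomorphism problem,'' \emph{Theoretical Computer Science}, 10, 111--121.

\bibitem[Goel and Tamura(2025)]{goel2025}
Goel, S., and Y. Tamura (2025): ``TTC domains,'' arXiv:2501.15422, revised version.

\bibitem[Hu and Zhang(2024)]{hu2024}
Hu, X., and J. Zhang (2024): ``Characterization of top trading cycles with single-dipped preferences,'' \emph{Economics Letters}, 241.

\bibitem[Ma(1994)]{ma1994}
Ma, J. (1994): ``Strategy-proofness and the strict core in a market with indivisibilities,'' \emph{International Journal of Game Theory}, 23, 75--83.

\bibitem[Nicol\`o and Rodr\'iguez-\'Alvarez(2017)]{nicolo2017}
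Nicol\`o, A., and C. Rodr\'iguez-\'Alvarez (2017): ``Age-based preferences in paired kidney exchange,'' \emph{Games and Economic Behavior}, 102, 508--524.

\bibitem[Roth(1982)]{roth1982}
Roth, A. E. (1982): ``Incentive compatibility in a market with indivisible goods,'' \emph{Economics Letters}, 9, 127--132.

\bibitem[Roth and Postlewaite(1977)]{roth1977}
Roth, A. E., and A. Postlewaite (1977): ``Weak versus strong domination in a market with indivisible goods,'' \emph{Journal of Mathematical Economics}, 4, 131--137.

\bibitem[Shapley and Scarf(1974)]{shapley1974}
Shapley, L., and H. Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

\bibitem[S\"onmez(1999)]{sonmez1999}
S\"onmez, T. (1999): ``Strategy-proofness and essentially single-valued cores,'' \emph{Econometrica}, 67, 677--689.

\bibitem[Tamura(2023)]{tamura2023}
Tamura, Y. (2023): ``Object reallocation problems with single-dipped preferences,'' \emph{Games and Economic Behavior}, 140, 181--196.

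\end{thebibliography}

\end{document}
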